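\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,bm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\head}[1]{\medskip\textbf{\large #1}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{\Large Granular Instrumental Variables without Homogeneity or Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Granular instrumental variables (GIV) use the idiosyncratic shocks of large market participants to estimate supply and demand. The existing theory is linear, and second moments cannot accommodate unrestricted unit-specific elasticities together with unknown factor loadings. We show that independence of the idiosyncratic shocks can replace both homogeneity and linearity. First, in a large market with six or more dominant traders whose random schedules are independent given latent factors, equilibrium data identify the distribution of every trader's supply or demand at every price. This requires two nondegeneracy conditions, but no functional form and no outside instrument. Second, with additive idiosyncratic shocks, two dominant traders and one non-Gaussian shock suffice to recover the shocks themselves. Third, in finite linear markets, a number of non-Gaussian shocks proportional to the number of factors identifies all elasticities, whatever the loadings. With Gaussian shocks, arbitrarily elastic demand can never be excluded. Fourth, for linear markets we construct a confidence set that is valid in finite samples for factors of any strength. With enough non-Gaussian shocks it shrinks at the best possible rate for every tail index of sizes below two, including Zipf's law. We also give an asymptotically normal estimator with conventional standard errors.

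\medskip\noindent\textit{JEL Classifications:} C12, C14, C26, C36, C38
\end{abstract}

\section{Introduction}

Prices and quantities are determined together, so their scatter traces out neither supply nor demand (Working, 1927). The usual remedy is an outside variable that shifts only one curve. Gabaix and Koijen (2024), hereafter GK, look inside the market instead. When some participants are large, their idiosyncratic shocks move the price (Gabaix, 2011), and these shocks can serve as instruments once they have been separated from common factors. This paper asks how much structure that separation needs.

\head{Inference with granular instruments.} Banafti and Lee (2022), hereafter BL, develop GIV for large panels with unknown loadings. They assume linear schedules, a common supply elasticity, strong factors, $\sqrt T/N\to0$, and a size distribution with tail index below one. They list heterogeneous slopes and weak factors as open problems. Ramachandran (2026) allows larger tail indices, and shows that estimating the instrument has a first-order effect on the variance. Hahn, He, Liao and Zhou (2026) recover the instruments from the covariance matrix when $N$ is fixed and the idiosyncratic variances are equal, and give an extension with heterogeneous elasticities. Baumeister and Hamilton (2023) take a likelihood approach. All of this work uses linear models and second moments.

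\head{Heterogeneity and latent factors.} With a common elasticity, the response to price drops out of differences between units. With unit-specific elasticities, the price acts as one more factor with unknown loadings, and that factor contains the very shocks one hopes to use. Qian (2023) identifies unrestricted heterogeneous slopes when the factor structure is known, and proves that identification fails when it is unknown. He concludes that, without further structure, either the heterogeneity or the correlation of the shocks must be restricted.

\head{Contributions of this paper.} We show that this choice can be avoided if idiosyncratic shocks are independent rather than merely uncorrelated. Linearity can be dropped as well. The main idea is that market clearing conceals a single number in each aggregate state, namely an exponential tilt common to all traders. Identification reduces to determining this number.

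First, Theorem \ref{t1} identifies nonseparable random schedules in the presence of latent factors that enter in an unknown way. Second, Theorem \ref{t2} recovers additive idiosyncratic shocks when every trader has its own nonlinear response to price and factors. Third, Theorem \ref{t3} settles the finite linear market under a count of non-Gaussian shocks, and shows that the failure with Gaussian shocks is severe. Fourth, Theorems \ref{t4} and \ref{t5} provide inference for the heterogeneous linear market. Theorem \ref{t4} has no condition on factor strength or on the relative size of $N$ and $T$. Our nonparametric results concern identification only, and we do not supply nonparametric estimators.

\head{Related ideas.} Matzkin (2008) and Berry and Haile (2018) identify nonparametric simultaneous systems through a change-of-variables formula, using exogenous shifters. Angrist, Graddy and Imbens (2000) interpret instrumental variables estimands when schedules are random. Our density formula is an instance of the Kac--Rice formula (Aza\"is and Wschebor, 2009). That conditioning on a sum determines independent summands up to a tilt goes back at least to Patil and Seshadri (1964). Identification by non-Gaussianity is familiar from Reiers\o l (1950), Comon (1994), Lewbel (1997) and Bonhomme and Robin (2009), and from additive noise models (Hoyer et al., 2009; Mooij et al., 2011). Lemma \ref{l3}(ii) is a weighted form of a theorem of Kagan, Linnik and Rao (1965). Our inference borrows test inversion (Anderson and Rubin, 1949), permutation tests for instruments (Imbens and Rosenbaum, 2005), bounding over nuisance parameters (Dufour, 2006) and orthogonal moments (Chernozhukov et al., 2018).

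\head{Notation.} Vectors and matrices are bold, $\top$ is transposition, and a prime is a derivative in the first argument. The imaginary unit is $\ii$. For a size vector $\bm S$ we write $x_S=\sum_iS_ix_i$. A subscript $A$ selects the rows in the set $A$. The Euclidean and spectral norms are $\|\cdot\|$, while $\|\cdot\|_1$ is the $\ell_1$ norm or the largest absolute column sum. Time averages are denoted by $\E_T$. Constants count as Gaussian variables.

\section{Model}

\textbf{\large The linear market.} We start from the system of BL and give each supplier its own elasticity:
\begin{equation}\label{lin}
d_t=\phi^dp_t+\varepsilon_t,\qquad y_{it}=\phi_ip_t+\bm\lambda_i^\top\bm\eta_t+u_{it},\qquad d_t=\sum_{i=1}^NS_iy_{it}.
\end{equation}
We observe the price $p_t$ and the supplies $y_{it}$. The sizes $S_i>0$ are known constants that sum to one. The factors $\bm\eta_t\in\R^r$ and the loading matrix $\bm\Lambda$ are unobserved. All shocks have mean zero and finite variance, and $\E[(\bm\eta_t,\varepsilon_t)\mid\bm u_t]=\bm0$. The dependence between $\bm\eta_t$ and $\varepsilon_t$ is unrestricted. We assume $\phi^d\ne\phi_S$, so that
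\begin{equation}\label{price}
p_t=M\,(u_{St}+\bm\lambda_S^\top\bm\eta_t-\varepsilon_t),\qquad M=1/(\phi^d-\phi_S).
\end{equation}
The spillover model of Qian (2023), with latent factors, is the case $\phi^d=1$ and $\varepsilon_t=0$.

\head{The general market.} There are $n$ dominant traders, and trader $0$ represents the rest of the market. Trader $i$ has a random net supply schedule $Q_{it}:\R\to\R$, in which purchases count as negative supply. The randomness in a schedule may be infinite dimensional. The price $p_t$ is the root of excess supply,
\[
X_t(p)=\sum_{i=0}^nQ_{it}(p),
\]
and the traded quantities are $q_{it}=Q_{it}(p_t)$. In the linear market, $Q_{it}(p)=S_i(\phi_ip+\bm\lambda_i^\top\bm\eta_t+u_{it})$ for $i\geq1$.

As in BL, the dominant traders are surrounded by a large fringe. We work in the limit in which the idiosyncratic shocks of the fringe average out. Its cross-sectional averages then take the form
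\[
\bm w_t=\Psi(p_t,\bm\eta_t)
\]
for an unknown function $\Psi$. They are the nonlinear counterpart of principal components. We observe $(p_t,q_{0t},\dots,q_{nt},\bm w_t)$. Since the fringe also reacts to the price, holding $\bm w_t$ fixed does not hold $\bm\eta_t$ fixed.

The objects of interest are the counterfactual densities $f_i(x\mid p,\bm\eta)$ of $Q_{it}(p)$ given $\bm\eta_t=\bm\eta$. They describe what trader $i$ would supply if the price were set to $p$. Put $\ell_i=\log f_i$, and define the mean slopes and their sum by
\[
a_i(x\mid p,\bm\eta)=\E[Q_{it}'(p)\mid Q_{it}(p)=x,\ \bm\eta_t=\bm\eta],\qquad J=\sum_{i=0}^na_i(x_i\mid p,\bm\eta).
\]
We call $(p,\bm\eta)$ the \emph{state}, and write $\mathcal X=\{\bm x\in\R^{n+1}:\sum_ix_i=0\}$ for the market-clearing allocations.

\head{Discussion.} If the schedules are independent given the factors, Lemma \ref{l1} shows that price and quantities have conditional density
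\begin{equation}\label{dens}
\pi(p,\bm x\mid\bm\eta)=J\prod_{i=0}^nf_i(x_i\mid p,\bm\eta),\qquad\bm x\in\mathcal X.
\end{equation}
With one buyer and one seller, every factor in \eqref{dens} is a function of the same quantity, and they cannot be separated. This is Working's problem. With more traders they can be separated, except that multiplying every $f_i$ by $e^{\theta x_i}$ has no effect on $\mathcal X$. We determine $\theta$ in three ways: from the distribution of the price, from the way slopes transport densities, and from the fact that only a Gaussian density responds to all small tilts by shifting.

\section{Nonlinear Granular Instruments}

This section describes our procedures for the linear market. Fix a set $A$ of $K$ suppliers, called \emph{donors}, whose shocks will provide the instruments. Let $B$ be the other suppliers. The equation to be estimated is
\[
Y_t=\beta p_t+v_t.
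\]
It is either the demand equation, with $(Y_t,\beta)=(d_t,\phi^d)$, or the supply equation of some $i\in B$, with $(Y_t,\beta)=(y_{it},\phi_i)$. A donor's own elasticity is estimated by changing $A$. Put $\bm s=\bm S_A/\|\bm S_A\|$ and $\omega_t=\bm s^\top\bm u_{At}$. By \eqref{price},
\begin{equation}\label{split}
p_t=M\|\bm S_A\|\,\omega_t+p_t^0,
\end{equation}
where $p_t^0$, like $v_t$, involves no donor shock.

\head{Factors of any strength.} Suppose we know only an upper bound $\bar r\le K-2$ on $r$. Some subspace of codimension $\bar r+1$ in $\R^K$ is orthogonal to $\bm\phi_A$ and to the columns of $\bm\Lambda_A$. For $\bm c$ in this subspace, $\bm c^\top\bm y_{At}=\bm c^\top\bm u_{At}$, so every function of $\bm c^\top\bm y_{At}$ is a valid instrument. We do not estimate the subspace. We reject a value of $\beta$ only if no subspace makes these instruments look valid.

\medskip\noindent\textbf{Algorithm 1 (Confidence set at level $1-\alpha$).}
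\begin{itemize}
\item \textit{Step 1:} For $b\in\R$, $\bm c\in\R^K$ and a permutation $\sigma$ of the dates, define
\[
R_t(b)=Y_t-bp_t-\E_T(Y-bp),\qquad m_\sigma(b,\bm c)=\frac1T\sum_{t=1}^TR_{\sigma(t)}(b)\,e^{\ii\bm c^\top\bm y_{At}}.
\]
\item \textit{Step 2:} Compute $\mathcal T(b)=\min_C\max_{\bm c\in C,\|\bm c\|\le1}|m_{\rm id}(b,\bm c)|$, where $C$ ranges over all subspaces of codimension $\bar r+1$.
\item \textit{Step 3:} Draw $L\ge1/\alpha$ independent uniform permutations $\sigma_l$ and compute $\mathcal T_l(b)=\max_{\|\bm c\|\le1}|m_{\sigma_l}(b,\bm c)|$.
\item \textit{Step 4:} Report $\mathcal B=\{b:\ 1+\#\{l:\mathcal T_l(b)\ge\mathcal T(b)\}>\alpha(L+1)\}$.
\end{itemize}

\head{Estimable factors.} When principal components are reliable, there is a simpler procedure. Let
\[
\bm e_t=\bm u_{At}-\bm\gamma\omega_t,\qquad\bm\gamma=\E(\bm u_{At}\omega_t)/\E(\omega_t^2),\qquad\bm G_t=(p_t,\ \bm s^\top\bm y_{At},\ \bm\eta_t^\top)^\top.
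\]
The variable $\omega_t=\bm s^\top(\bm y_{At}-\bm\phi_Ap_t-\bm\Lambda_A\bm\eta_t)$ is linear in $\bm G_t$. Conversely, $\bm G_t$ depends on donor shocks only through a linear term in $\omega_t$. If donor shocks are independent of the other shocks, it follows that for some matrix $\bm\Pi$,
\begin{equation}\label{proj}
\bm y_{At}=\bm\Pi\bm G_t+\bm e_t,\qquad\E(\bm e_t\bm G_t^\top)=\bm0.
\end{equation}
The regression residual $\bm e_t$ is therefore free of aggregate shocks, whatever the elasticities. It is also uncorrelated with the price, so it is useless as a linear instrument. Its nonlinear transforms need not be.

\medskip\noindent\textbf{Algorithm 2 (Nonlinear GIV estimator).} Choose a function $\psi:\R^K\to\R^k$.
\begin{itemize}
\item \textit{Step 1:} Regress $\bm y_{Bt}$ on $p_t$, and let $\widehat{\bm\eta}_t$ be the first $r$ principal components of the residuals.
\item \textit{Step 2:} Regress $\bm y_{At}$ on $(p_t,\bm s^\top\bm y_{At},\widehat{\bm\eta}_t)$, and call the residuals $\widehat{\bm e}_t$.
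\item \textit{Step 3:} Form $\widehat{\bm z}_t=\psi(\widehat{\bm e}_t)-\E_T\psi(\widehat{\bm e})-[\E_T\nabla\psi(\widehat{\bm e})]\,\widehat{\bm e}_t$.
\item \textit{Step 4:} Let $\widehat\beta$ be the 2SLS coefficient of $Y_t$ on $p_t$ with instruments $\widehat{\bm z}_t$.
\end{itemize}
Since all variables have mean zero, these regressions have no intercept. The infeasible instrument is $\bm z_t=\chi(\bm e_t)$, where $\chi(\bm e)=\psi(\bm e)-\E\psi(\bm e_t)-[\E\nabla\psi(\bm e_t)]\bm e$.

\section{Assumptions}

Assumptions \ref{A1}--\ref{A3} concern the general market. Assumptions \ref{A4}--\ref{A6} concern inference in the linear market.

\begin{assumption}[Independent Schedules]\label{A1}
For every $\bm\eta$, conditionally on $\bm\eta_t=\bm\eta$:\\
\textbf{(A1i.)} The schedules $Q_{0t},\dots,Q_{nt}$ are independent and continuously differentiable, and $\E|Q_{it}'(p)|$ is locally bounded in $p$. Excess supply $X_t$ has a positive derivative and maps onto $\R$.\\
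\textbf{(A1ii.)} The functions $f_i>0$ and $a_i$ are continuously differentiable in $(x,p,\bm\eta)$, and $J>0$ on $\mathcal X$.
\end{assumption}

\begin{assumption}[Pervasive Factors]\label{A2}
The support of $\bm\eta_t$ is $\R^r$, and $(p,\bm\eta)\mapsto(p,\Psi(p,\bm\eta))$ is a $C^1$ embedding with closed image.
\end{assumption}

The factors are \emph{latent} when $r$, $\Psi$ and the distribution of $\bm\eta_t$ are all unknown. They are \emph{observed} when it is known that $\bm w_t=\bm\eta_t$, which includes the case $r=0$.

\begin{assumption}[Nondegeneracy at a State]\label{A3}\ \\
\textbf{(A3i.)} We have $n\ge6$, and there are three disjoint pairs of traders $\{i,j\}$ for which $a_i'(x)\ne a_j'(\bar x)$ for some $x,\bar x$.\\
\textbf{(A3ii.)} If constants $c_0,c_1,c_3,c_4\in\R$ and $\bm c_2\in\R^r$ are such that, for every $i$, the function
\[
x\mapsto c_0a_i+c_1\partial_p\ell_i+\bm c_2^\top\nabla_{\bm\eta}\ell_i+c_3x\ell_i'+c_4x
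\]
belongs to $\spn\{1,\ell_i'\}$, then all these constants are zero.
\end{assumption}

\begin{remark}\label{generic}\normalfont
Condition (A3i) holds if $n\ge6$ and three traders have mean slopes that are not affine in quantity. Condition (A3ii) asks, roughly, that price and factors change the shapes of the densities and not only their locations. Each condition says that some product or determinant of finitely many function values is nonzero. In a real-analytic model, therefore, a condition that holds at one state holds on a dense set of states. In a family that is also analytic in a parameter ranging over a connected open set, it then does so for almost every parameter. The conditions hold arbitrarily close to a linear market. For example, take $n\ge6$ and
\begin{equation}\label{ex}
Q_{it}(p)=\phi_ip+\bm\lambda_i^\top\bm\eta_t+u_{it}+\epsilon\sin(u_{it})\sin(p+\bm b_i^\top\bm\eta_t),\qquad i=0,\dots,n.
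\end{equation}
Here the $u_{it}$ are standard logistic, independent of each other and of $\bm\eta_t$, the vectors $(1,\bm b_i)$ span $\R^{1+r}$, and $0<\epsilon<\min\{1,\sum_i\phi_i/(n+1)\}$. The Appendix verifies this example.
\end{remark}

\begin{assumption}[Donor Shocks]\label{A4}
The vectors $\bm u_{A1},\dots,\bm u_{AT}$ are i.i.d.\ with independent, nondegenerate components. They are independent of $\{(\bm\eta_t,\varepsilon_t,\bm u_{Bt})\}_{t\le T}$.
\end{assumption}

Limits are taken along arbitrary sequences of markets with $T\to\infty$. Bounds in the next two assumptions are uniform along the sequence.

\begin{assumption}[Boundedness]\label{A5}
The numbers $K$, $\bar r\ge r$, $L$ and $\alpha$ are fixed. The elasticities, the $\|\bm\lambda_i\|$ and $|M|$ are bounded. Each moment of $\bm\eta_t$, of $\varepsilon_t$ and of $\bm c^\top\bm u_t$ is bounded uniformly in $t$ and in $\|\bm c\|\le1$.
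\end{assumption}

\begin{assumption}[Estimable Factors]\label{A6}\ \\
\textbf{(A6i.)} The shocks are stationary and strongly mixing at a geometric rate. The eigenvalues of $\V(\bm\eta_t,\varepsilon_t)$, $\V(\bm u_{At})$, $\V(v_t)$ and $\bm\Omega=\V(\bm z_t)$ are bounded away from zero. The function $\psi$ is fixed and has bounded continuous second derivatives.\\
\textbf{(A6ii.)} $\|\V(\bm u_t)\|_1$ is bounded, and the matrix $\bm U$ with rows $\bm u_{Bt}^\top$ satisfies $\|\bm U\|=O_p(\sqrt N+\sqrt T)$.\\
\textbf{(A6iii.)} The number $r$ is known, and the smallest eigenvalue $\nu$ of $\bm\Lambda_B^\top\bm\Lambda_B$ satisfies $(N+T)/(\nu\sqrt T)\to0$.
\end{assumption}

\begin{remark}\normalfont
Assumption \ref{A6} is used only for Algorithm 2. The bound on $\|\bm U\|$ is the usual one for weakly dependent errors; see Moon and Weidner (2015). With strong factors $\nu\asymp N$, and (A6iii) reduces to $\sqrt T/N\to0$. The main cost of our approach is independence. It excludes, for example, a volatility process common to donor shocks and demand shocks in the linear market.
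\end{remark}

\section{Identification}

A feature is \emph{identified} in a class of structures if it takes the same value in every member of the class that generates the same distribution of date-$t$ observables. Proofs are in the Appendix.

\head{Nonseparable schedules.} In the first theorem, only the true structure has to satisfy Assumption \ref{A3}.

\begin{theorem}[Nonparametric identification]\label{t1}
Consider the class of structures satisfying Assumptions \ref{A1} and \ref{A2}.

(i) If the factors are observed, then $f_0,\dots,f_n$ are identified at every state at which (A3i) holds.

(ii) Suppose the factors are latent, and (A3i) and (A3ii) each hold on a dense set of states. Then $r$ is identified. So are $\Psi$, the distribution of $\bm\eta_t$ and $f_0,\dots,f_n$, up to one diffeomorphic relabeling of $\bm\eta$ that does not depend on the price. In particular, the distribution of $Q_{it}(p)$ is identified for every trader $i$ and every price $p$.
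\end{theorem}

\head{Additive shocks.} Suppose now that the dominant traders have schedules
\begin{equation}\label{add}
Q_{it}(p)=g_i(p,\bm\eta_t)+u_{it},\qquad\E u_{it}=0,\qquad u_{it}\text{ independent of }\bm\eta_t,
\end{equation}
with unknown $C^1$ functions $g_i$. Sizes are absorbed into $g_i$ and $u_{it}$. Condition (A3i) fails here, but far fewer traders are needed.

\begin{theorem}[Recovery of the idiosyncratic shocks]\label{t2}
Let $n\ge2$. Consider the class of structures satisfying Assumptions \ref{A1} and \ref{A2}, and \eqref{add} for $i=1,\dots,n$.

(i) Suppose the factors are latent and at least one $u_{it}$ is non-Gaussian. Then $u_{1t},\dots,u_{nt}$ are identified as functions of the observables. If all are Gaussian, this can fail.

(ii) If the factors are observed and \eqref{add} is also imposed on trader $0$, then $g_0,\dots,g_n$ are identified, whether or not the shocks are Gaussian.
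\end{theorem}

\begin{remark}\normalfont
Part (i) delivers the ideal granular instruments, with no functional form for the rest of the market. They estimate average slopes in the sense of Angrist, Graddy and Imbens (2000). Suppose variances are finite, slopes are bounded, and $X_t'$ is bounded away from zero. Let $P_t(x)$ be the price that would clear the market if $u_{jt}$ were $x$, so that $P_t'(x)=-1/X_t'(P_t(x))$. For Lipschitz $H$ and centered $u$, $\E[uH(u)]=\int H'(x)\E[u1\{u>x\}]\,dx$. Applying this conditionally on the other shocks gives, for $i\ne j$,
\[
\frac{\Cov(q_{it},u_{jt})}{\Cov(p_t,u_{jt})}=\frac{\E\int Q_{it}'(P_t(x))W_t(x)\,dx}{\E\int W_t(x)\,dx},\qquad W_t(x)=\frac{\E[u_{jt}1\{u_{jt}>x\}]}{X_t'(P_t(x))}\ge0.
\]
In particular, any constant slope is identified, however nonlinear the other schedules are.
\end{remark}

\head{Finite linear markets.} The next result needs no fringe and no pervasiveness.

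\begin{theorem}[Heterogeneous elasticities with unknown loadings]\label{t3}
Consider the class of markets \eqref{lin} with $r\le\bar r$ and with $u_{1t},\dots,u_{Nt}$ independent.

(i) If at least $4\bar r+4$ of the $u_{it}$ are non-Gaussian, then $\phi^d,\phi_1,\dots,\phi_N$ are identified, whatever the loadings.

(ii) Suppose $r\ge1$, $\phi^d<\phi_S$, and $(\bm u_t,\bm\eta_t,\varepsilon_t)$ is Gaussian with nonsingular covariance matrix. Then every $b\le\phi^d$ is the demand elasticity of an observationally equivalent market. That market has the same $r$, the same distribution of $\bm u_t$, and an aggregate supply elasticity greater than $b$.
\end{theorem}

Any covariance matrix is also that of a Gaussian vector. Part (ii) therefore shows that, in this class, contemporaneous second moments cannot bound the magnitude of the demand elasticity from above. This is so for every $N$, and even if the idiosyncratic variances are known.

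\section{Coverage and Limiting Distributions}

\textbf{\large The confidence set.} The strength of the instruments in Algorithm 1 is measured by
\[
\varrho=\min_{\operatorname{codim}C\le2\bar r+2}\ \max_{\bm c\in C,\|\bm c\|\le1}|\Phi(\bm c)|,\qquad\Phi(\bm c)=\E\big[\omega_te^{\ii\bm c^\top\bm u_{At}}\big].
\]
This number depends on $\bm s$, $\bar r$ and the distribution of the donor shocks. It does not depend on the elasticities or the loadings.

\begin{theorem}[Coverage and length]\label{t4}
Let Assumption \ref{A4} hold and let $r\le\bar r$.

(i) For every $N$ and $T$, $\ \mathbb P(\beta\in\mathcal B)\ge1-\alpha$.

(ii) If Assumption \ref{A5} holds and $\varrho\sqrt T\|\bm S_A\|\to\infty$, then, with $\sup\emptyset=0$,
\[
\sup_{b\in\mathcal B}|b-\beta|=O_p\Big(\frac1{\varrho\sqrt T\,\|\bm S_A\|}\Big).
\]

(iii) If at least $4\bar r+5$ donor shocks are non-Gaussian, then $\varrho>0$.
\end{theorem}

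The factors may be weak, or may load only on the largest suppliers. Their dynamics are unrestricted, and $N$ may be fixed or grow at any rate.

\begin{remark}\normalfont
The set $\mathcal B$ is conservative in general, and Step 2 requires a global minimum. There is a version that needs only eigenvalues. Replace $e^{\ii\bm c^\top\bm y_{At}}$ by $(\bm c^\top\bm y_{At})^2$, so that Step 3 computes spectral norms. Let $\bm H=\E_T[R(b)\bm y_A\bm y_A^\top]$, and take as $\mathcal T(b)$ the greater of the $(\bar r+2)$th largest eigenvalues of $\bm H$ and of $-\bm H$. By the Courant--Fischer theorem this does not exceed the statistic in Step 2, so the proof of part (i) still applies.
\end{remark}

\head{The estimator.} Let $\bm P_{\widehat z}$ project onto the columns of the $T\times k$ instrument matrix, and stack $Y_t$ and $p_t$ into $\bm Y$ and $\bm p$. Define the concentration parameter
\[
\mathcal C_T=TM^2\|\bm S_A\|^2\,\mathcal I,\qquad\mathcal I=\E(\bm z_t\omega_t)^\top\bm\Omega^{-1}\E(\bm z_t\omega_t).
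\]

\begin{theorem}[Limiting distribution for $\widehat\beta$]\label{t5}
Under Assumptions \ref{A4}--\ref{A6},
\[
T\,\|\bm P_{\widehat z}(\bm Y-\beta\bm p)\|^2/\|\bm Y-\beta\bm p\|^2\overset d\to\chi^2_k.
\]
If in addition $\mathcal C_T\to\infty$, then
\[
\sqrt{\mathcal C_T/\V(v_t)}\,(\widehat\beta-\beta)\overset d\to\mathcal N(0,1),\qquad\bm p^\top\bm P_{\widehat z}\bm p/\mathcal C_T\overset p\to1,\qquad\E_T(Y-\widehat\beta p)^2/\V(v_t)\overset p\to1.
\]
\end{theorem}

Conventional 2SLS standard errors are therefore valid. The first-order effect of estimating the instrument, which Ramachandran (2026) finds for the linear GIV, is absent because Step 3 makes the mean gradient of the instrument zero.

\section{Weak Instruments}

Our instruments can be weak because the shocks are nearly Gaussian or because the donors are small. Theorem \ref{t4}(i) and the $\chi^2$ limit in Theorem \ref{t5} hold in both cases.

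\head{Distance from normality.} Since $\E\omega_t=0$ and $\E(\bm e_t\omega_t)=\bm0$, we have $\E(\bm z_t\omega_t)=\E[\psi(\bm e_t)\omega_t]$. For $\bm c\perp\bm\gamma$ we also have $\bm c^\top\bm e_t=\bm c^\top\bm u_{At}$. Suppose $K\ge3$ and one donor shock is non-Gaussian. Lemma \ref{l3}(ii) then shows that $\psi(\bm e)=(\cos\bm c^\top\bm e,\sin\bm c^\top\bm e)$ is relevant for some $\bm c$. If all donor shocks are skewed in the same direction, a squared residual is enough, because
\[
\E(e_{jt}^2\omega_t)=\sum_{l\in A}s_l\,(1\{l=j\}-\gamma_js_l)^2\,\E u_{lt}^3\ne0.
\]

\head{The size distribution.} Let $S_i\propto i^{-1/\mu}$, as in the simulations of BL, with tail index $0<\mu<2$. Fix the ranks of the donors and the distribution of their shocks. Then $\bm s$, $\varrho$ and $\mathcal I$ do not depend on $N$. Since $\sum_ii^{-2/\mu}<\infty$, we have $\|\bm S_A\|\asymp\|\bm S\|$. When $\varrho$ and $\mathcal I$ are positive, the rate in Theorems \ref{t4} and \ref{t5} is
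\begin{equation}\label{rate}
\frac1{\sqrt T\|\bm S\|}\asymp\begin{cases}1/\sqrt T,&\mu<1,\\ (\log N)/\sqrt T,&\mu=1,\\ N^{1-1/\mu}/\sqrt T,&1<\mu<2,\end{cases}
\end{equation}
provided that it tends to zero. This is the rate of the infeasible estimator that uses $u_{St}$ as the instrument.

A two-point argument shows that \eqref{rate} cannot be improved. Take i.i.d.\ shocks, with $(\bm\eta_t,\varepsilon_t)$ standard Gaussian and independent of $\bm u_t$, and let every supplier have loading one on the first factor. Add $\delta$ to $\phi^d$ and to every $\phi_i$. Subtract $\delta(p_t-Mu_{St})$, a function of aggregate shocks, from both $\eta_{1t}$ and $\varepsilon_t$. The new market produces the same data as the old one would if $\delta Mu_{St}$ were added to $\eta_{1t}$ and $\varepsilon_t$. The Kullback--Leibler divergence is thus at most $T\delta^2M^2\V(u_{St})=O(T\delta^2\|\bm S\|^2)$. When this tends to zero, any valid confidence set contains both $\beta$ and $\beta+\delta$ with probability at least $1-2\alpha-o(1)$.

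\section{Concluding Remarks}

Granular identification does not depend on a common elasticity or on linear schedules. Independence across traders and market clearing determine the counterfactual distributions up to one tilt in each state, and that tilt can be found even when the common factors are latent. In linear markets with enough non-Gaussian shocks, neither heterogeneity nor weak factors slow the rate of convergence.

Several questions remain. Theorems \ref{t1} and \ref{t2} call for nonparametric estimators that account for a finite fringe. We have not derived an efficiency bound, and the counts of traders and of non-Gaussian shocks may not be minimal. The practical precision of the procedures depends on $\varrho$ and $\mathcal I$, which we have not assessed by simulation or in data.

\section*{Appendix}

We prove Theorems \ref{t1}--\ref{t5} using four lemmas.

\begin{lemma}\label{l1}
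Under Assumption \ref{A1}, given $\bm\eta_t=\bm\eta$, the vector $(p_t,q_{1t},\dots,q_{nt})$ has density \eqref{dens}, with $x_0=-\sum_{i\ge1}x_i$. Moreover,
\begin{equation}\label{cont}
\partial_p\ell_i+a_i'+a_i\ell_i'=0.
\end{equation}
\end{lemma}

\pf{Proof of Lemma \ref{l1}} Condition on $\bm\eta_t=\bm\eta$. Let $\varphi\ge0$ be continuous with compact support, and put $h(p)=\varphi(p,Q_{1t}(p),\dots,Q_{nt}(p))$. The substitution $z=X_t(p)$ gives
\[
\frac1{2\epsilon}\int h(p)1\{|X_t(p)|<\epsilon\}X_t'(p)\,dp=\frac1{2\epsilon}\int_{-\epsilon}^\epsilon h(X_t^{-1}(z))\,dz.
\]
By bounded convergence, the expectation of the right side tends to $\E h(p_t)$ as $\epsilon\to0$. By independence, the expectation of $X_t'(p)$ given $Q_{it}(p)=x_i$ for all $i$ is $J$. By Tonelli's theorem, the left side has expectation
\[
\frac1{2\epsilon}\int_{-\epsilon}^\epsilon\int\varphi(p,x_1,\dots,x_n)\Big[J\prod_if_i\Big]_{x_0=z-\sum_{i\ge1}x_i}dp\,dx_1\cdots dx_n\,dz.
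\]
This tends to $\int\varphi\pi$ by continuity, which proves \eqref{dens}.

For smooth $\varphi$ with compact support in $\R^2$, we have $\int\frac d{dp}\varphi(p,Q_{it}(p))\,dp=0$. Taking expectations gives $\iint(\partial_p\varphi+a_i\partial_x\varphi)f_i\,dx\,dp=0$. Hence $\partial_pf_i+(a_if_i)'=0$, which is \eqref{cont}. \done

\medskip
For Theorems \ref{t1} and \ref{t2}, let tildes mark a second structure with the same distribution of observables. By Lemma \ref{l1}, $(p_t,\bm\eta_t)$ has full support. The support of $(p_t,\bm w_t)$ is therefore the image of the embedding in Assumption \ref{A2}, and the two embeddings have the same image. It follows that $\tilde r=r$, and that a $C^1$ diffeomorphism
\[
(p,\tilde{\bm\eta})\mapsto(p,\bm\eta)=(p,\tau(p,\tilde{\bm\eta}))
\]
matches the states that produce the same $(p,\bm w)$. We always compare the structures at matched states. With observed factors, $\tau(p,\tilde{\bm\eta})=\tilde{\bm\eta}$.

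The distribution of quantities given $(p_t,\bm w_t)$ is the same in both structures. So $\pi/\tilde\pi$ is constant on $\mathcal X$ at almost every state, and by continuity at every state. With $\rho_i=\tilde\ell_i-\ell_i$, this reads
\begin{equation}\label{fe}
\log J-\log\tilde J=\sum_{i=0}^n\rho_i(x_i)+\text{constant}\qquad\text{on }\mathcal X.
\end{equation}
We will use the following form of Pexider's equation.

\begin{quote}
\textbf{(P)} If $h_1,\dots,h_m$ are differentiable, $m\ge3$, and $\sum_jh_j(x_j)$ is constant on a hyperplane $\sum_jx_j=c$, then the $h_j$ are affine with a common slope.
\end{quote}
Indeed, differentiating within the hyperplane gives $h_i'(x_i)=h_j'(x_j)$. Here $x_i$ and $x_j$ are arbitrary, because a third coordinate can adjust.

\begin{lemma}\label{l2}
At a state where the first structure satisfies (A3i), there are constants $\theta$ and $\theta_i$ such that
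\begin{equation}\label{tilt}
\tilde\ell_i(x)=\ell_i(x)+\theta x+\theta_i\qquad\text{for all $x$ and all $i$.}
\end{equation}
\end{lemma}

\pf{Proof of Lemma \ref{l2}} Take two of the three pairs, and relabel them $\{1,2\}$ and $\{3,4\}$. The derivatives $\partial_{x_3}-\partial_{x_4}$ and $\partial_{x_1}-\partial_{x_2}$ are tangent to $\mathcal X$. Applying the first to \eqref{fe} gives
\[
\frac{a_3'-a_4'}J-\frac{\tilde a_3'-\tilde a_4'}{\tilde J}=\rho_3'-\rho_4'.
\]
Only $J$ and $\tilde J$ depend on $(x_1,x_2)$, so applying the second gives
\[
\frac{(a_1'-a_2')(a_3'-a_4')}{J^2}=\frac{(\tilde a_1'-\tilde a_2')(\tilde a_3'-\tilde a_4')}{\tilde J^2}.
\]
By (A3i) we can fix $x_1,\dots,x_4$ so that the left numerator is nonzero. Then $J/\tilde J$ is constant as the other $n-3\ge3$ coordinates vary with their sum fixed. By \eqref{fe} and (P), the $\rho_j$ of these other traders are affine with a common slope.

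Repeat this for each choice of two pairs. The three resulting groups cover all traders. Each group contains every trader outside the three pairs, and there is at least one such trader. Hence all the slopes agree. \done

\pf{Proof of Theorem \ref{t1}} (i) With observed factors, $\pi=\tilde\pi$ for almost every $\bm\eta$, and by continuity for every $\bm\eta$. The structures thus agree on the conditional probability of $\{p_t\le p\}=\{X_t(p)\ge0\}$. By \eqref{tilt} and independence, the distribution of $X=X_t(p)$ in the second structure is its distribution in the first, reweighted in proportion to $e^{\theta X}$. Therefore, conditionally on $\bm\eta$,
\[
\frac{\E[e^{\theta X}1\{X\ge0\}]}{\E[e^{\theta X}1\{X<0\}]}=\frac{\mathbb P(X\ge0)}{\mathbb P(X<0)}.
\]
Since $X$ has a positive density, the left side is strictly larger than the right if $\theta>0$, and strictly smaller if $\theta<0$. So $\theta=0$ and $\tilde f_i=f_i$.

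(ii) By Lemma \ref{l2} and continuity, \eqref{tilt} holds at every state. Evaluating it at $x=0$ and $x=1$ shows that $\theta$ and the $\theta_i$ are $C^1$ functions of the state. By \eqref{fe} and \eqref{tilt}, $\tilde J=\kappa J$ on $\mathcal X$, where $\kappa>0$ depends only on the state. Applying (P) to the functions $\tilde a_i-\kappa a_i$ gives
\[
\tilde a_i=\kappa a_i+\alpha_i+\zeta x,
\]
with $\alpha_i$ and $\zeta$ depending only on the state.

Let a dot denote differentiation in $p$ with $\tilde{\bm\eta}$ held fixed. Equation \eqref{cont} for the second structure becomes
\[
\partial_p\ell_i+\dot\tau^\top\nabla_{\bm\eta}\ell_i+\dot\theta x+\dot\theta_i+\kappa a_i'+\zeta+(\kappa a_i+\alpha_i+\zeta x)(\ell_i'+\theta)=0.
\]
Subtracting $\kappa$ times \eqref{cont} for the first structure, we find that for every $i$,
\[
\kappa\theta\,a_i+(1-\kappa)\partial_p\ell_i+\dot\tau^\top\nabla_{\bm\eta}\ell_i+\zeta x\ell_i'+(\dot\theta+\zeta\theta)x\ \in\ \spn\{1,\ell_i'\}.
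\]
The five coefficients do not depend on $i$. By (A3ii), $\theta=0$ and $\dot\tau=\bm0$ on a dense set of states, and hence everywhere. So $\tau$ is a diffeomorphism of $\R^r$ that does not depend on $p$, and $\tilde f_i(x\mid p,\tilde{\bm\eta})=f_i(x\mid p,\tau(\tilde{\bm\eta}))$. By the definition of $\tau$, $\tilde\Psi(p,\tilde{\bm\eta})=\Psi(p,\tau(\tilde{\bm\eta}))$. Finally, $\tau(\tilde{\bm\eta}_t)$ and $\bm\eta_t$ are the same function of $(p_t,\bm w_t)$, so they have the same distribution. \done

\pf{Verification of example \eqref{ex}} The restriction on $\epsilon$ keeps $X_t'$ bounded away from zero and gives $Q_{it}(p)$ a positive derivative in $u_{it}$. So Assumption \ref{A1} holds, and $f_i$ and $a_i$ are real analytic. It is enough to check the state $(p,\bm\eta)=\bm0$. There $a_i=\phi_i+\epsilon\sin x$, which gives (A3i), and $\ell_i'=\ell'=-\tanh(x/2)$. Differentiating the change of variables from $u_{it}$ to $Q_{it}(p)$ shows that, modulo $\spn\{1,\ell'\}$, the function in (A3ii) is
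\[
c_0\epsilon\sin x-\epsilon(c_1+\bm c_2^\top\bm b_i)(\cos x+\ell'\sin x)+c_3x\ell'+c_4x.
\]
As $x\to\pm\infty$, $\ell'\to\mp1$ exponentially fast. Comparing the two limits shows that $1$, $\ell'$, $x$, $x\ell'$, $\sin x$ and $\cos x+\ell'\sin x$ are linearly independent. Hence $c_0=c_3=c_4=0$ and $c_1+\bm c_2^\top\bm b_i=0$ for all $i$. The spanning condition then gives $c_1=0$ and $\bm c_2=\bm0$. \done

\pf{Proof of Theorem \ref{t2}} (i) For $i\ge1$, $a_i=\partial_pg_i$ does not depend on $x$. So $J$ and $\tilde J$ depend on $\bm x$ only through $x_0$, and (P) applies to \eqref{fe}. It shows that $\rho_1,\dots,\rho_n$ have a common constant slope $\theta$. Let $k_i$ be the log density of $u_{it}$, and let $\delta_i=g_i-\tilde g_i$, a continuous function of the state. Then, at every state,
\begin{equation}\label{shift}
\tilde k_i'(x+\delta_i)=k_i'(x)+\theta\qquad\text{for all $x$ and all $i\ge1$.}
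\end{equation}

Say $u_{1t}$ is non-Gaussian. If $\delta_1$ is not constant, its range contains an interval, since the state space is connected. Comparing \eqref{shift} at two states then shows that $\tilde k_1'(x+h)-\tilde k_1'(x)$ does not depend on $x$, for all small $h$. A continuous function with this property is affine. By \eqref{shift}, $k_1'$ is affine too, so $u_{1t}$ is Gaussian. This contradiction shows that $\delta_1$ is constant, and then so is $\theta$.

By \eqref{shift}, the density $\exp\tilde k_i(x+\delta_i)$ is proportional to $\exp\{k_i(x)+\theta x\}$, so it is the same at all states. No density equals a nontrivial translate of itself, and so every $\delta_i$ is constant. As functions of the observables, $\tilde u_{it}=q_{it}-\tilde g_i=u_{it}+\delta_i$. Both have mean zero, so $\delta_i=0$. A Gaussian counterexample is given at the end of the proof of Theorem \ref{t3}.

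(ii) Now $J$ and $\tilde J$ do not depend on $\bm x$ at all, so \eqref{fe} and (P) give \eqref{tilt}. The proof of Theorem \ref{t1}(i) gives $\tilde f_i=f_i$, and $g_i$ is the mean of $f_i$. \done

\begin{lemma}\label{l3}
Let $u_1,\dots,u_K$ be independent with mean zero and finite variance. Let $\bm s$ have no zero entry, and let $C\subset\R^K$ be a subspace of codimension $m$. Suppose $\E[\bm s^\top\bm u\,e^{\ii\bm c^\top\bm u}]=0$ for all $\bm c\in C$ near zero.

(i) At most $2m$ of the $u_j$ are non-Gaussian.

(ii) If $K\ge3$ and $C=\bm\gamma^\perp$, where $\bm\gamma$ has no zero entry, then all the $u_j$ are Gaussian.
\end{lemma}

\pf{Proof of Lemma \ref{l3}} Near zero, the logarithm $k_j$ of the characteristic function of $u_j$ is twice continuously differentiable. The hypothesis says that $\sum_js_jk_j'(c_j)=0$ for small $\bm c\in C$. Differentiate in the directions of $C$, and subtract the result at $\bm c=\bm0$. This shows that the vector $\bm h(\bm c)$ with entries
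\[
h_j(c_j)=s_j\{k_j''(c_j)-k_j''(0)\}
\]
lies in the complexification of $C^\perp$, which has dimension $m$. Note that $h_j(0)=0$. If $h_j$ vanishes near zero, then $k_j$ is quadratic there. In that case $u_j$ has Gaussian moments of all orders and is Gaussian.

(i) Choose a set $F$ of $K-m$ coordinates onto which $C$ projects bijectively. For each non-Gaussian $j\in F$, there is a small $\bm c\in C$ with $h_j(c_j)\ne0$ whose other coordinates in $F$ are zero. Among the entries of $\bm h(\bm c)$ in $F$, only the $j$th is nonzero. These vectors are linearly independent, so there are at most $m$ of them. Only $m$ coordinates lie outside $F$.

(ii) Fix $j$ and a small value of $c_j$. Some small $\bm c\in C$ has this $j$th coordinate and at most one other nonzero coordinate. Then $\bm h(\bm c)$ is a multiple of $\bm\gamma$ with a zero entry, so it is zero. Thus $h_j$ vanishes near zero. \done

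\pf{Proof of Theorem \ref{t3}} (i) Consider an equation $Y_t=\beta p_t+v_t$. Let $A$ contain all suppliers except, for a supply equation, the supplier concerned. Then $A$ has at least $4\bar r+3$ non-Gaussian shocks. Given an observationally equivalent market, let $C$ be the orthogonal complement of $\bm\phi_A-\tilde{\bm\phi}_A$ and the columns of $\bm\Lambda_A$ and $\tilde{\bm\Lambda}_A$. Its codimension is at most $2\bar r+1$. For $\bm c\in C$, the observable
\[
Z=\exp\{\ii\bm c^\top(\bm y_{At}-\bm\phi_Ap_t)\}
\]
equals $e^{\ii\bm c^\top\bm u_{At}}$ in the first market and $e^{\ii\bm c^\top\tilde{\bm u}_{At}}$ in the second. Hence $\E(Y_tZ)=\beta\E(p_tZ)=\tilde\beta\E(p_tZ)$. By \eqref{price}, $\E(p_tZ)=M\E[\bm S_A^\top\bm u_{At}e^{\ii\bm c^\top\bm u_{At}}]$. By Lemma \ref{l3}(i), this is nonzero for some $\bm c\in C$. So $\tilde\beta=\beta$.

(ii) Drop the index $t$, and use covariance as the inner product. Write $\bm u=\bm e+\bm\gamma u_S$, where now $\bm\gamma=\Cov(\bm u,u_S)/\V(u_S)$. Then $\bm S^\top\bm e=0$, and $\bm e$ is independent of $\mathcal H=\spn(u_S,\bm\eta,\varepsilon)$. The space $\mathcal H$ has dimension $r+2$ and is also spanned by $(u_S,p,\bm\eta)$. So $\mathcal V=\spn(p,\bm\eta)$ has dimension $r+1\ge2$, and
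\[
u_S=V_0+D,\qquad V_0\in\mathcal V,\qquad D\perp\mathcal V,\qquad D\ne0.
\]
Also $\Cov(p,V_0)=M\V(u_S)<0$.

Take any $V\in\mathcal V$ with $\V(V)=\V(V_0)$ and $\Cov(p,V)<0$. For $H\in\mathcal H$, put $b(H)=\Cov(H,V+D)/\Cov(p,V)$, so that $H-b(H)p\perp V+D$. Define
\[
\tilde{\bm u}=\bm e+\bm\gamma(V+D),\qquad\tilde{\bm\eta}=\bm\eta-b(\bm\eta)p,\qquad\tilde\phi^d=b(d),\qquad\tilde\varepsilon=d-\tilde\phi^dp.
\]
Then $\tilde{\bm u}$ has the distribution of $\bm u$ and is independent of $(\tilde{\bm\eta},\tilde\varepsilon)$. The entries of $\bm y-\tilde{\bm u}=\bm\phi p+\bm\Lambda\bm\eta+\bm\gamma(V_0-V)$ lie in $\mathcal V=\spn(p,\tilde{\bm\eta})$. So $\bm y=\tilde{\bm\phi}p+\tilde{\bm\Lambda}\tilde{\bm\eta}+\tilde{\bm u}$ for some $\tilde{\bm\phi}$ and $\tilde{\bm\Lambda}$. Taking the covariance of $d=y_S$ with $\tilde u_S=V+D$ gives $(\tilde\phi^d-\tilde\phi_S)\Cov(p,V)=\V(u_S)$, so $\tilde\phi^d<\tilde\phi_S$. This is an observationally equivalent market of the required kind.

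Since $d-u_S\in\mathcal V$, we have
\[
\tilde\phi^d=\frac{\V(D)+\Cov(d,V)}{\Cov(p,V)}.
\]
Choose $V_1\in\mathcal V$ with $V_1\perp p$, $\V(V_1)=\V(V_0)$ and $\Cov(d,V_1)\ge0$. Move $V$ along the shorter arc from $V_0$ to $V_1$. Then $\Cov(p,V)$ stays negative and tends to zero, while the numerator tends to a positive limit. So $\tilde\phi^d$ moves continuously from $\phi^d$ to $-\infty$, which proves (ii).

To obtain the counterexample for Theorem \ref{t2}(i), take $n=N$, $Q_0(p)=-\phi^dp-\varepsilon$ and $\bm w=\bm\eta=\tilde{\bm\eta}+b(\bm\eta)p$. The vector $(\tilde{\bm\eta},\tilde\varepsilon)$ is nondegenerate, because together with $p$ it spans $\mathcal H$. Both markets therefore satisfy Assumptions \ref{A1} and \ref{A2}, and $\tilde{\bm u}\ne\bm u$ when $V\ne V_0$. \done

\pf{Proof of Theorem \ref{t4}} Fix a subspace $C_0$ of codimension $\bar r+1$ orthogonal to $\bm\phi_A$ and the columns of $\bm\Lambda_A$. For any series $x_t$, write $x_t^\circ=x_t-\E_Tx$.

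(i) Define
\[
O(\sigma)=\max_{\bm c\in C_0,\|\bm c\|\le1}\Big|\frac1T\sum_tv^\circ_{\sigma(t)}e^{\ii\bm c^\top\bm u_{At}}\Big|.
\]
Then $\mathcal T(\beta)\le O({\rm id})$ and $\mathcal T_l(\beta)\ge O(\sigma_l)$. So $\beta\notin\mathcal B$ implies
\begin{equation}\label{rank}
1+\#\{l:O(\sigma_l)\ge O({\rm id})\}\le\alpha(L+1).
\end{equation}
Let $\sigma_0$ be a further independent uniform permutation. By Assumption \ref{A4}, replacing $\bm u_{At}$ by $\bm u_{A,\sigma_0^{-1}(t)}$ preserves the joint distribution of the donor shocks and the $v_t$. It turns $O(\sigma)$ into $O(\sigma\sigma_0)$. The permutations $\sigma_0,\sigma_1\sigma_0,\dots,\sigma_L\sigma_0$ are i.i.d., so $O({\rm id}),O(\sigma_1),\dots,O(\sigma_L)$ are exchangeable. The event \eqref{rank} therefore has probability at most $\alpha$.

(ii) Sobolev's inequality on the unit ball of $\R^K$ states that, for smooth $h$,
\begin{equation}\label{sob}
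\max_{\|\bm c\|\le1}|h(\bm c)|^2\le C_K\sum_{|\bm j|\le K}\int_{\|\bm c\|\le1}|\partial^{\bm j}h(\bm c)|^2\,d\bm c.
\end{equation}
For fixed numbers $x_t$ and $g_t$ and a uniform permutation $\sigma$,
\[
\E\Big|\frac1T\sum_tx^\circ_{\sigma(t)}g_t\Big|^2=\frac{\E_T|x^\circ|^2\;\E_T|g^\circ|^2}{T-1}.
\]
Apply this conditionally on the data, with $x\in\{v,p\}$ and $g_t=\partial^{\bm j}e^{\ii\bm c^\top\bm y_{At}}$, noting that $|g_t|\le\|\bm y_{At}\|^{|\bm j|}$. By Assumption \ref{A5} and \eqref{sob},
\[
\max_{\|\bm c\|\le1}\Big|\frac1T\sum_tx^\circ_{\sigma_l(t)}e^{\ii\bm c^\top\bm y_{At}}\Big|=O_p(T^{-1/2}).
\]
Next take $g_t=\partial^{\bm j}e^{\ii\bm c^\top\bm u_{At}}$, which is i.i.d. For $x\in\{v,p^0\}$, it is independent of the series $x$, so $\E|\E_T(x^\circ g)|^2=O(1/T)$. The sample covariance $\E_T(\omega^\circ g)$ has mean squared error $O(1/T)$ around $\partial^{\bm j}\Phi(\bm c)$. By \eqref{sob} and \eqref{split}, uniformly in $\|\bm c\|\le1$,
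\[
\E_T\big(v^\circ e^{\ii\bm c^\top\bm u_A}\big)=O_p(T^{-1/2}),\qquad\E_T\big(p^\circ e^{\ii\bm c^\top\bm u_A}\big)=M\|\bm S_A\|\Phi(\bm c)+O_p(T^{-1/2}).
\]

Now $R_t(b)=v_t^\circ-(b-\beta)p_t^\circ$. For every $C$ in Step 2, the subspace $C\cap C_0$ has codimension at most $2\bar r+2$, and $\bm c^\top\bm y_{At}=\bm c^\top\bm u_{At}$ on it. Hence there is a variable $\xi_T=O_p(T^{-1/2})$, not depending on $b$, such that with $\delta=|b-\beta|$,
\[
\mathcal T(b)\ge\delta|M|\|\bm S_A\|\varrho-(1+\delta)\xi_T,\qquad\max_l\mathcal T_l(b)\le(1+\delta)\xi_T.
\]
Because $\alpha(L+1)>1$, any $b\in\mathcal B$ has $\mathcal T(b)\le\max_l\mathcal T_l(b)$. Thus $\delta(|M|\|\bm S_A\|\varrho-2\xi_T)\le2\xi_T$. The elasticities are bounded, so $|M|$ is bounded away from zero, and (ii) follows.

(iii) The inner maximum in the definition of $\varrho$ is continuous in the orthogonal projector onto $C$, and these projectors form a compact set. By Lemma \ref{l3}(i), it is positive for every $C$, since $4\bar r+5>2(2\bar r+2)$. \done

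\begin{lemma}\label{l4}
Under Assumptions \ref{A4}--\ref{A6}, $\E_T\|\widehat{\bm z}-\bm z\|^2=o_p(1)$. Moreover, $\sqrt T\,\E_T[(\widehat{\bm z}-\bm z)x]$ is $o_p(1)$ for $x\in\{v,p^0\}$ and $O_p(1)$ for $x=\omega$.
\end{lemma}

\pf{Proof of Lemma \ref{l4}} Call a function of date-$t$ shocks \emph{regular} if each of its moments is uniformly bounded. By the covariance inequality for mixing sequences, a regular $\xi_t$ satisfies $\E_T\xi=\E\xi_t+O_p(T^{-1/2})$. The variables $\bm G_t$, $\bm e_t$, $\bm z_t$, $\nabla\chi(\bm e_t)$, $v_t$, $p_t^0$ and $\omega_t$ are regular, and $\bm\Pi$ is bounded.

The vector $(\omega_t,\ \varepsilon_t-\bm S_B^\top\bm u_{Bt},\ \bm\eta_t)$ is a bounded square matrix times $\bm G_t$. By (A6i), and because $\bm u_t$ is uncorrelated with the aggregate shocks, its variance matrix has eigenvalues bounded away from zero. The same therefore holds for $\V(\bm G_t)$.

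Put $\bm n_t=(\bm\Lambda_B^\top\bm\Lambda_B)^{-1}\bm\Lambda_B^\top\bm u_{Bt}$. Then $\sqrt\nu\,\bm n_t$ is regular, and
\[
\|\E(\bm n_t\,\bm c^\top\bm u_{Bt})\|\le\nu^{-1}\max_i\|\bm\lambda_i\|\,\|\V(\bm u_t)\|_1\|\bm c\|_1.
\]
So the covariances of $\bm n_t$ with $\bm G_t$, $v_t$, $p^0_t$ and itself are $O(1/\nu)$. By (A6iii), $1/\nu=o(T^{-1/2})$.

\textit{Step 1: the factors.} Stack the series over $t$, and let $\bm M_p$ project off $\bm p$. Algorithm 2 takes principal components of
\[
\bm F=\bm M_p(\bm\eta\bm\Lambda_B^\top+\bm U).
\]
Let $\bm W$ contain the first $r$ right singular vectors of $\bm F$, so that $\widehat{\bm\eta}=\bm F\bm W$ up to scale. By the bound on $\V(\bm G_t)$, Weyl's inequality and (A6ii)--(A6iii), the $r$th singular value of $\bm F$ exceeds a constant times $\sqrt{T\nu}$ with probability tending to one. Let $\bm P$ project off the columns of $\bm\Lambda_B$. Since $\bm P\bm F^\top=\bm P\bm U^\top\bm M_p$, the singular vector equations give
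\[
\|\bm P\bm W\|=O_p(\|\bm U\|/\sqrt{T\nu})=o_p(1).
\]
Hence $\|(\bm\Lambda_B^\top\bm W)^{-1}\|=O_p(\nu^{-1/2})$. Splitting $\bm W$ into its components along and off the loadings gives
\[
\bm F\bm W(\bm\Lambda_B^\top\bm W)^{-1}=\bm M_p(\bm\eta+\bm n+\bm\zeta),\qquad\bm\zeta=\bm U\bm P\bm W(\bm\Lambda_B^\top\bm W)^{-1}.
\]
Here $\|\bm\zeta\|=O_p((N+T)/(\nu\sqrt T))=o_p(1)$, so $\sum_t\|\bm\zeta_t\|^2=o_p(1)$. The price is a regressor in Step 2 of the algorithm. We may therefore replace $\widehat{\bm\eta}_t$ there by $\bm\eta_t+\bm n_t+\bm\zeta_t$ without changing the residuals.

\textit{Step 2: the residuals.} Let $\widehat{\bm G}_t$ be $\bm G_t$ after this replacement, let $\widehat{\bm\Pi}$ be the regression coefficient, and let a subscript $\eta$ select the last $r$ columns. By \eqref{proj},
\[
\widehat{\bm\Pi}-\bm\Pi=\E_T\big[\{\bm e-\bm\Pi_\eta(\bm n+\bm\zeta)\}\widehat{\bm G}^\top\big]\big(\E_T\widehat{\bm G}\widehat{\bm G}^\top\big)^{-1}=O_p(T^{-1/2}).
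\]
Indeed, the terms of the first average that contain $\bm\zeta$ are $o_p(T^{-1/2})$ by the Cauchy--Schwarz inequality, and the others are regular with mean $O(1/\nu)$. The error in the residuals is
\[
\bm\Delta_t=\widehat{\bm e}_t-\bm e_t=-(\widehat{\bm\Pi}-\bm\Pi)\bm G_t-\widehat{\bm\Pi}_\eta(\bm n_t+\bm\zeta_t).
\]
For a regular scalar $\xi_t$ we have $\max_t|\xi_t|=O_p(\sqrt T)$, and so
\begin{equation}\label{quad}
\sqrt T\,\E_T(\|\bm\Delta\|^2|\xi|)=O_p(T^{-1/2})+O_p(\sqrt T/\nu)+o_p(1)=o_p(1).
\end{equation}
If also $\E(\bm n_t\xi_t)=O(1/\nu)$, then $\sqrt T\,\E_T(\bm n\xi)=O_p(\sqrt T/\nu+\nu^{-1/2})=o_p(1)$, and
\begin{equation}\label{linr}
\sqrt T\,\E_T(\bm\Delta\xi)=-\sqrt T(\widehat{\bm\Pi}-\bm\Pi)\E(\bm G_t\xi_t)+o_p(1).
\end{equation}

\textit{Step 3: the instrument.} Let $x\in\{v,p^0,\omega\}$. By Taylor's theorem and \eqref{quad},
\[
\sqrt T\,\E_T[\{\chi(\widehat{\bm e})-\chi(\bm e)\}x]=\sqrt T\,\E_T[\nabla\chi(\bm e)\bm\Delta\,x]+o_p(1).
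\]
Let $\xi_t$ be an entry of $\nabla\chi(\bm e_t)x_t$. The variables $\nabla\chi(\bm e_t)$, $\bm n_t$ and $x_t$ have mean zero, and donor shocks are independent of the others. This gives $\E(\bm n_t\xi_t)=\bm0$ in all three cases. For $x\in\{v,p^0\}$ it also gives $\E(\bm G_t\xi_t)=\bm0$, because $\bm G_t$ is a multiple of $\omega_t$ plus a function of the other shocks. By \eqref{linr}, the display is $o_p(1)$ for $x\in\{v,p^0\}$ and $O_p(1)$ for $x=\omega$.

Next, $\widehat{\bm z}_t-\chi(\widehat{\bm e}_t)$ is an affine function of $\widehat{\bm e}_t$ whose coefficients do not depend on $t$. They are $o_p(1)$, by \eqref{quad} and the law of large numbers. Also $\sqrt T\,\E_Tx=O_p(1)$, and $\sqrt T\,\E_T(\widehat{\bm e}x)=O_p(1)$ by \eqref{linr} and $\E(\bm e_tx_t)=\bm0$. This affine term thus contributes $o_p(1)$, which proves the second claim.

Finally, $\|\chi(\widehat{\bm e}_t)-\chi(\bm e_t)\|$ is at most a constant times $(1+\|\bm e_t\|)\|\bm\Delta_t\|+\|\bm\Delta_t\|^2$. The first claim follows from \eqref{quad} and $\E_T\|\bm\Delta\|^4\le T(\E_T\|\bm\Delta\|^2)^2=o_p(1)$. \done

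\pf{Proof of Theorem \ref{t5}} Given the series $v_t$, the $\bm z_t$ are i.i.d.\ with mean zero and bounded moments. Moreover, $\E_Tv^2/\V(v_t)\overset p\to1$ and $\E_T|v|^3=O_p(1)$. Lyapunov's theorem, applied conditionally, and Lemma \ref{l4} give
\[
\bm h_T:=\V(v_t)^{-1/2}\bm\Omega^{-1/2}\sqrt T\,\E_T(\widehat{\bm z}v)\overset d\to\mathcal N(\bm0,\bm I_k),\qquad\E_T(\widehat{\bm z}\widehat{\bm z}^\top)=\bm\Omega+o_p(1).
\]
This proves the $\chi^2$ limit. By \eqref{split} and Lemma \ref{l4},
\[
\bm\Omega^{-1/2}\sqrt T\,\E_T(\widehat{\bm z}p)=\bm g_T+O_p(1),\qquad\bm g_T=\sqrt TM\|\bm S_A\|\,\bm\Omega^{-1/2}\E(\bm z_t\omega_t),
\]
where $\bm g_T$ is nonrandom and $\|\bm g_T\|^2=\mathcal C_T$. If $\mathcal C_T\to\infty$, then $\bm p^\top\bm P_{\widehat z}\bm p/\mathcal C_T\overset p\to1$ and
\[
\sqrt{\mathcal C_T/\V(v_t)}\,(\widehat\beta-\beta)=\bm g_T^\top\bm h_T/\|\bm g_T\|+o_p(1)\overset d\to\mathcal N(0,1).
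\]
The last claim follows from $\widehat\beta-\beta=o_p(1)$. \done

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \textit{Annals of Mathematical Statistics} 20, 46--63.

Angrist, J. D., K. Graddy and G. W. Imbens (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. \textit{Review of Economic Studies} 67, 499--527.

Aza\"is, J.-M. and M. Wschebor (2009). \textit{Level Sets and Extrema of Random Processes and Fields}. Wiley.

Banafti, S. and T.-H. Lee (2022). Inferential theory for granular instrumental variables in high dimensions. arXiv:2201.06605.

Baumeister, C. and J. D. Hamilton (2023). A full-information approach to granular instrumental variables. Working paper.

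Berry, S. T. and P. A. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. \textit{Econometrica} 86, 289--315.

Bonhomme, S. and J.-M. Robin (2009). Consistent noisy independent component analysis. \textit{Journal of Econometrics} 149, 12--25.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \textit{Econometrics Journal} 21, C1--C68.

Comon, P. (1994). Independent component analysis, a new concept? \textit{Signal Processing} 36, 287--314.

Dufour, J.-M. (2006). Monte Carlo tests with nuisance parameters: A general approach to finite-sample inference and nonstandard asymptotics. \textit{Journal of Econometrics} 133, 443--477.

Gabaix, X. (2011). The granular origins of aggregate fluctuations. \textit{Econometrica} 79, 733--772.

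Gabaix, X. and R. S. J. Koijen (2024). Granular instrumental variables. \textit{Journal of Political Economy} 132, 2274--2303.

Hahn, J., N. He, Z. Liao and W. Zhou (2026). Granular instrumental variables: Estimation and inference. arXiv:2606.14057.

Hoyer, P., D. Janzing, J. Mooij, J. Peters and B. Sch\"olkopf (2009). Nonlinear causal discovery with additive noise models. \textit{Advances in Neural Information Processing Systems} 21.

Imbens, G. W. and P. R. Rosenbaum (2005). Robust, accurate confidence intervals with a weak instrument: Quarter of birth and education. \textit{Journal of the Royal Statistical Society A} 168, 109--126.

Kagan, A. M., Yu. V. Linnik and C. R. Rao (1965). On a characterization of the normal law based on a property of the sample average. \textit{Sankhy\=a A} 27, 405--406.

Lewbel, A. (1997). Constructing instruments for regressions with measurement error when no additional data are available, with an application to patents and R\&D. \textit{Econometrica} 65, 1201--1213.

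Matzkin, R. L. (2008). Identification in nonparametric simultaneous equations models. \textit{Econometrica} 76, 945--978.

Mooij, J., D. Janzing, T. Heskes and B. Sch\"olkopf (2011). On causal discovery with cyclic additive noise models. \textit{Advances in Neural Information Processing Systems} 24.

Moon, H. R. and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. \textit{Econometrica} 83, 1543--1579.

Patil, G. P. and V. Seshadri (1964). Characterization theorems for some univariate probability distributions. \textit{Journal of the Royal Statistical Society B} 26, 286--292.

Qian, E. (2023). Heterogeneity-robust granular instruments. arXiv:2304.01273, revised 2026.

Ramachandran, G. G. (2026). Inference with granular instruments in large panels. arXiv:2607.02095.

Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \textit{Econometrica} 18, 375--389.

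Working, E. J. (1927). What do statistical ``demand curves'' show? \textit{Quarterly Journal of Economics} 41, 212--235.

\endgroup
\end{document}
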